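\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Real{\mathbb{R}}
\newcommand\lag{\mathfrak{g}}
\newcommand\hV{\hat V}
\newcommand\cV{\check V}
\newcommand\CalA{\mathcal{A}}
\newcommand\CalB{\mathcal{B}}
\newcommand\bfp{\mathbf{p}}
\newcommand\bfq{\mathbf{q}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Non-Linear d'Alembert Formula\\ for Darboux Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson and Fels proved that the Cauchy problem for a Darboux integrable equation reduces to an equation of Lie type for its Vessiot group, and to quadratures when that group is solvable. Their proof depends on the quotient representation of Darboux integrable systems, which is obtained by a long sequence of coframe adaptations. We give a short proof that assumes neither this representation nor the existence of the group. Prescribing commuting vector fields along two coordinate slices yields a frame with constant structure functions. This frame defines the Vessiot group, and in the resulting coordinates the Cauchy problem is solved by a one-line formula.
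\end{abstract}

\section{Introduction}

In null coordinates, d'Alembert's formula recovers a solution of $u_{xy}=0$ from its data on the line $y=x$ as
\begin{equation}\label{dal}
u(x,y)=u(y,y)-\lambda(y)+\lambda(x),\qquad \dot\lambda(t)=u_x(t,t).
\end{equation}
The purpose of this article is to show, by an elementary argument, that every Darboux integrable equation is solved by the same formula with the additive group $\Real$ replaced by a Lie group $G$. Such an equation has coordinates $(\xi,\eta,g)$, where $\xi$ and $\eta$ are its intermediate integrals and $g$ takes values in $G$, in which the solution through the initial curve $(\xi(t),\eta(t),g(t))$ is
\begin{equation}\label{main}
s(t_1,t_2)=\big(\xi(t_1),\ \eta(t_2),\ g(t_2)\lambda(t_2)^{-1}\lambda(t_1)\big),
\qquad \lambda^{-1}\dot\lambda=\alpha(\dot\xi).
\end{equation}
Here $\alpha$ takes values in the Lie algebra of $G$ and is independent of the data. The group $G$ is the Vessiot group, so we obtain a new proof of the main theorem of Anderson and Fels \cite[Theorem~1.1]{AF}.

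\begin{Theorem}\label{PDEthm}
Suppose that the hyperbolic equation $F(x,y,u,u_x,u_y,u_{xx},u_{xy},u_{yy})=0$, or one of its prolongations, is Darboux integrable with Vessiot group $G$. Then its non-characteristic Cauchy problem is solved by integrating an equation of fundamental Lie type for $G$. When $G$ is simply connected and solvable, it is solved by quadratures.
\end{Theorem}

As in \cite{AF}, the intermediate integrals are regarded as known. The solution is local in general, and global when the quotient representation is global (Remark~\ref{global}). The extension to decomposable systems, outlined in \cite[Section~5.2]{AF}, is proved in Section~\ref{decomp}.

The appearance of Lie groups in the method of Darboux goes back to Vessiot \cite{Ve}. The proof of Theorem~\ref{PDEthm} in \cite{AF} uses the reduction theory of \cite{AFB} and the theorem of Anderson, Fels and Vassiliou \cite{AFV} that a Darboux integrable system is locally the quotient of a product by a diagonal action of $G$. Most of the difficulty lies in that theorem, whose proof takes up Sections~4 and~5 of \cite{AFV}. Fels and Ivey \cite{FI} give a more direct construction of the quotient in the analytic elliptic case, again starting from adapted coframes. Vassiliou \cite{Va} interpreted Vessiot's Lie algebras as algebras of tangential symmetries, and Eendebak \cite{Ee} constructed them geometrically from commuting vector fields. Eendebak's construction is the closest to ours. It involves solving ordinary differential equations, and is written out for the case where the numbers of intermediate integrals equal the ranks of the characteristic distributions.

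We take the commuting vector fields of Lemma~\ref{frames} from \cite{Ee}. The normal form of Theorem~\ref{normal} is also known, being the quotient representation written in coordinates (compare \cite{AFV,Va2}). What we believe to be new is the short passage from the first to the second. The commuting fields are determined by their values on a slice, and a suitable choice of these values makes all structure functions constant at once. This step needs no integration, and it replaces the coframe adaptations, the construction of the group actions and the reduction theory. Apart from the standard description of a hyperbolic equation as a Pfaffian system, the only results we quote are the Frobenius theorem, Lie's third theorem and Lemma~\ref{lie}.

\section{Pfaffian systems and equations of Lie type}

\subsection{Pfaffian systems}

All objects are smooth. A Pfaffian system is a sub-bundle $I\subset T^*M$, and $\ann(I)\subset TM$ is its annihilator. A first integral of $I$ is a locally defined function $f$ with $df\in I$. The differentials of the first integrals span $I^\infty$, which is assumed to have constant rank.

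We call $I$ \emph{regular} if the sections of $\ann(I)$ and their iterated brackets span $\ann(I^\infty)$ at every point. By the Frobenius theorem, this follows from the usual assumption that the derived systems of $I$ have constant rank. Remark~\ref{sing} discusses the points where regularity fails.

\subsection{Equations of Lie type}

Let $G$ be a Lie group with Lie algebra $\lag$. For $g\in G$ and $a\in\lag$ we write $ga$ and $ag$ for the left and right translates of $a$. An \emph{equation of fundamental Lie type} is an equation
\begin{equation}\label{LT}
\lambda^{-1}\dot\lambda=a(t),\qquad \lambda(t_0)=e,
\end{equation}
for a curve $\lambda$ in $G$, where $a$ is a given curve in $\lag$. The following facts are classical. See \cite[pp.~55--60]{Br} for $(i)$ and \cite[Chapter~3]{Sh} for $(ii)$.

\begin{Lemma}\label{lie}
$(i)$ Equation \eqref{LT} has a unique solution on the whole interval where $a$ is defined. If $G$ is simply connected and solvable, this solution is found by quadratures.

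$(ii)$ Let $\omega$ be a $\lag$-valued $1$-form on a ball about $0\in\Real^N$ which satisfies the Maurer--Cartan equation $d\omega(X,Y)+[\omega(X),\omega(Y)]=0$. Then there is a unique map $g$ from the ball to $G$ with $g^{-1}dg=\omega$ and $g(0)=e$.
\end{Lemma}

The map in $(ii)$ is computed by $(i)$, since $\lambda(t)=g(tz)$ solves \eqref{LT} with $a(t)=\omega_{tz}(z)$.

\section{Hyperbolic Pfaffian systems}

A Pfaffian system $I=\spn\{\theta^1,\dots,\theta^r\}$ is \emph{hyperbolic} \cite{BGH} if the $\theta^i$ can be chosen locally as part of a coframe $\theta^i,\hat\omega,\hat\pi,\check\omega,\check\pi$ with
\begin{equation}\label{struct}
d\theta^i\equiv0\quad(i\le r-2),\qquad
d\theta^{r-1}\equiv\hat\omega\wedge\hat\pi,\qquad
d\theta^{r}\equiv\check\omega\wedge\check\pi \mod I.
\end{equation}
For a hyperbolic equation $F=0$, the contact system restricted to $\{F=0\}\subset J^2(\Real^2,\Real)$ is hyperbolic with $r=3$ \cite{GK}. Its integral surfaces with $dx\wedge dy\ne0$ are the $2$-jets of solutions.

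The singular systems of $I$ are $\hV=\spn\{\theta^i,\hat\omega,\hat\pi\}$ and $\cV=\spn\{\theta^i,\check\omega,\check\pi\}$. We work with the characteristic distributions $H_1=\ann(\hV)$ and $H_2=\ann(\cV)$. By \eqref{struct},
\begin{equation}\label{split}
\ann(I)=H_1\oplus H_2,\qquad [H_1,H_2]\subset H_1\oplus H_2.
\end{equation}
The system is \emph{Darboux integrable} if $I^\infty=0$ and $\hV+\cV^\infty=\hV^\infty+\cV=T^*M$. Choose intermediate integrals $\xi=(\xi^1,\dots,\xi^m)$ and $\eta=(\eta^1,\dots,\eta^n)$ whose differentials are local bases of $\cV^\infty$ and $\hV^\infty$ respectively. Then $d\xi$ vanishes on $H_2$, $d\eta$ vanishes on $H_1$, and the last two conditions say that
\begin{equation}\label{DI}
d\xi\ \text{is injective on}\ H_1,\qquad d\eta\ \text{is injective on}\ H_2.
\end{equation}

The velocity of an integral curve $\gamma$ of $I$ splits as $\dot\gamma=v_1+v_2$ with $v_i\in H_i$. The curve is \emph{non-characteristic} if neither component ever vanishes. The Cauchy problem asks for an immersed integral surface containing $\gamma$. We solve it in the form of an integral immersion $s(t_1,t_2)$ with $s(t,t)=\gamma(t)$.

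The prolongation $\bfp:M^{\langle1\rangle}\to M$ is the bundle of integral $2$-planes of $I$, with its tautological Pfaffian system $I^{\langle1\rangle}$. The next lemma is standard \cite{BGH}, and we include its proof.

\begin{Lemma}\label{prol}
The system $I^{\langle1\rangle}$ is hyperbolic. A non-characteristic integral curve $\gamma$ of $I$ lifts, without integration, to a non-characteristic integral curve $\gamma^{\langle1\rangle}$ of $I^{\langle1\rangle}$. Near $\gamma^{\langle1\rangle}$, a solution of its Cauchy problem projects to a solution for $\gamma$.
\end{Lemma}

\begin{proof}
By \eqref{struct} the integral $2$-planes are the sums $\ell_1\oplus\ell_2$ of lines $\ell_i\subset H_i$. After a change of coframe, $I^{\langle1\rangle}$ is therefore spanned locally by $I$, $\hat\pi-a\hat\omega$ and $\check\pi-b\check\omega$, where $a,b$ are fibre coordinates. Modulo $I^{\langle1\rangle}$ we have $d\theta^i\equiv0$ and
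\[
d(\hat\pi-a\hat\omega)\equiv\hat\omega\wedge(da+c\,\check\omega),\qquad
d(\check\pi-b\check\omega)\equiv\check\omega\wedge(db+c'\hat\omega)
\]
for some functions $c,c'$. Thus $I^{\langle1\rangle}$ is hyperbolic, and $\bfp_*H_i^{\langle1\rangle}\subset H_i$.

Set $\gamma^{\langle1\rangle}=\spn\{v_1,v_2\}$. This is an integral curve, because the plane contains $\dot\gamma$. The two components of its velocity project to $v_1$ and $v_2$, so they are non-zero. They also span the tangent plane of any solution, on which $\bfp_*$ is consequently injective.
\end{proof}

\section{The Vessiot group and the normal form}\label{vessiot}

In this section $I$ is Darboux integrable. We work near a point $p$ at which $\xi=\eta=0$, and shrink the neighbourhood freely. The arguments use \eqref{split}, \eqref{DI} and $I^\infty=0$, but not the ranks of $H_1$ and $H_2$. Repeated indices are summed.

\subsection{The normal form}\label{NF}

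Throughout this subsection $I$, $\hV$ and $\cV$ are regular.

\begin{Lemma}\label{frames}
There are a frame $A_i$ of $\ker d\eta$ containing a frame of $H_1$, and a frame $B_j$ of $\ker d\xi$ containing a frame of $H_2$, such that $[A_i,B_j]=0$. Moreover $(\xi,\eta)$ is a submersion.
\end{Lemma}

\begin{proof}
By \eqref{DI} we may select some of the $\xi^a$ and some of the $\eta^b$ whose differentials restrict to a coframe of $H_1\oplus H_2$. The dual frame consists of fields $X_i\in H_1$ and $Y_j\in H_2$. These have constant derivatives on the selected functions, so $[X_i,Y_j]$ annihilates those functions. It also lies in $H_1\oplus H_2$ by \eqref{split}. Hence $[X_i,Y_j]=0$.

By the Jacobi identity, every iterated bracket of the $X_i$ commutes with every iterated bracket of the $Y_j$. Since $\hV$ and $\cV$ are regular, such brackets complete the $X_i$ to a frame of $\ker d\eta$ and the $Y_j$ to a frame of $\ker d\xi$. Since mixed brackets vanish and $I$ is regular with $I^\infty=0$, we have $\ker d\eta+\ker d\xi=TM$. So the $d\xi^a$ and $d\eta^b$ are independent.
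\end{proof}

Complete $\xi,\eta$ to coordinates $(\xi,\eta,z)$ centred at $p$, and define
\begin{gather*}
\CalA=\{f^i(\xi)A_i\},\qquad \Sigma_1=\{\eta=0,\ z=0\},\\
\CalB=\{h^j(\eta)B_j\},\qquad \Sigma_2=\{\xi=0,\ z=0\},
\end{gather*}
where $f^i$ and $h^j$ are arbitrary functions. Clearly $[\CalA,\CalB]=0$. Any frame of $\ker d\eta$ taken from $\CalA$ generates $\CalA$ over the functions of $\xi$, and likewise for $\CalB$.

\begin{Lemma}\label{slice}
The following statements hold, as do their analogues for $\CalB$ and $\Sigma_2$.
\begin{itemize}\itemsep=0pt
\item[$(i)$] A section of $\ker d\eta$ which commutes with a frame of $\ker d\xi$ taken from $\CalB$ belongs to $\CalA$. In particular $\CalA$ is closed under brackets.
\item[$(ii)$] If $A\in\CalA$, then $A(\xi^a)$ is a function of $\xi$.
\item[$(iii)$] Every section of $\ker d\eta$ along $\Sigma_1$ extends to exactly one element of $\CalA$.
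\end{itemize}
\end{Lemma}

\begin{proof}
A function annihilated by a frame of $\ker d\xi$ is a function of $\xi$. For $B\in\CalB$ we have $[B,f^iA_i]=B(f^i)A_i$ and $B(A\xi^a)=A(B\xi^a)=0$. With the Jacobi identity this gives $(i)$ and $(ii)$. Part $(iii)$ holds because $\xi$ is a coordinate system on $\Sigma_1$.
\end{proof}

We can now construct the group.

\begin{Theorem}\label{normal}
There are a Lie group $G$ and a $G$-valued function $g$ such that $(\xi,\eta,g)$ is a diffeomorphism from a neighbourhood of $p$ onto an open set in $\Real^m\times\Real^n\times G$, under which
\begin{equation}\label{nf}
H_1=\{(v,\,0,\,g\,\alpha(v))\mid v\in D_1\},\qquad
H_2=\{(0,\,w,\,\beta(w)\,g)\mid w\in D_2\}.
\end{equation}
Here $D_1$ and $D_2$ are distributions near $0$ in $\Real^m$ and $\Real^n$, and $\alpha:D_1\to\lag$ and $\beta:D_2\to\lag$ are fibrewise linear. The Lie algebra $\lag$ and the form $g^{-1}dg$ are obtained from $\xi$ and $\eta$ without integration.
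\end{Theorem}

\begin{proof}
Using Lemma~\ref{slice}$(iii)$, define first $W_b,Z_k\in\CalB$ and then $U_a,E_k\in\CalA$ by
\[
W_b=\partial_{\eta^b},\quad Z_k=\partial_{z^k}\quad\text{on}\ \Sigma_2,\qquad\qquad
U_a=\partial_{\xi^a},\quad E_k=-Z_k\quad\text{on}\ \Sigma_1.
\]
By Lemma~\ref{slice}$(ii)$, $Z_k\eta=0$ everywhere, so $E_k$ is well defined. For the same reason $E_k\xi=0$, $U_a\xi^{a'}=\delta_a^{a'}$ and $W_b\eta^{b'}=\delta_b^{b'}$ everywhere. Evaluation at $p$ shows that $W_b,Z_k$ is a frame of $\ker d\xi$, that $U_a,E_k$ is a frame of $\ker d\eta$, and that $U_a,W_b,E_k$ is a frame of $TM$. Since $[Z_i,Z_j]$ lies in $\CalB$ and annihilates $\eta$, we can write $[Z_i,Z_j]=c_{ij}^k(\eta)Z_k$.

If two vector fields are tangent to a submanifold, their bracket along it is the bracket of their restrictions. The fields $U_a$ restrict to coordinate fields on $\Sigma_1$, and the fields $E_k+Z_k$ restrict to zero. Since $[\CalA,\CalB]=0$, it follows that \emph{along $\Sigma_1$}
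\begin{gather*}
[U_a,U_{a'}]=0,\qquad [U_a,E_k]=[U_a,E_k+Z_k]=0,\\
[E_i,E_j]=[E_i+Z_i,E_j+Z_j]-[Z_i,Z_j]=-c_{ij}^k(0)Z_k=c_{ij}^k(0)E_k.
\end{gather*}
The first and last members of each identity belong to $\CalA$. By Lemma~\ref{slice}$(iii)$ they are therefore equal everywhere. In the same way $[W_b,W_{b'}]=0$, by restriction to $\Sigma_2$. Thus
\[
[E_i,E_j]=c_{ij}^k(0)E_k,\quad\text{and all other brackets in the frame $U_a,W_b,E_k$ vanish.}
\]

Let $\lag$ be the real span of the $E_k$, and let $G$ be the simply connected group with this Lie algebra. Define a $\lag$-valued form by $\omega(E_k)=E_k$ and $\omega(U_a)=\omega(W_b)=0$. No integration has been used so far. The bracket relations give the Maurer--Cartan equation for $\omega$, so Lemma~\ref{lie} provides $g$ with $g^{-1}dg=\omega$. The map $(\xi,\eta,g)$ takes $U_a$, $W_b$ and $E_k$ to $\partial_{\xi^a}$, $\partial_{\eta^b}$ and a basis of left-invariant fields. It is therefore a local diffeomorphism.

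In the new coordinates, $\CalA$ is generated over the functions of $\xi$ by the $\partial_{\xi^a}$ and the left-invariant fields. The $\partial_{\eta^b}$ and the right-invariant fields commute with these generators and span $\ker d\xi$. By Lemma~\ref{slice}$(i)$ they lie in $\CalB$, and so they generate $\CalB$ over the functions of $\eta$. Since $H_1$ has a frame in $\CalA$ and $H_2$ has a frame in $\CalB$, condition \eqref{DI} gives \eqref{nf}.
\end{proof}

\subsection{The quotient representation}

It remains to check that $G$ is the group called the Vessiot group in \cite{AF}. That group is defined by a \emph{quotient representation} \cite[Section~4]{AF}, which includes the following data. A group $G$ acts freely and regularly on manifolds $M_1$ and $M_2$. It preserves Pfaffian systems $K_i$ on $M_i$, and no non-zero vector tangent to an orbit lies in $\ann(K_i)$. The manifold $M$ is the quotient of $M_1\times M_2$ by the diagonal action, with projection $\bfq$. Finally $H_i=\bfq_*\ann(K_i)$, and $\xi$ and $\eta$ are local coordinates on $M_1/G$ and $M_2/G$. In a local quotient representation the actions are local, and only the Lie algebra of $G$ is significant.

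\begin{Lemma}\label{same}
A Darboux integrable system has a local quotient representation with group $G$ if and only if it has the normal form \eqref{nf} with group $G$. The Lie algebra $\lag$ is determined up to isomorphism by $I$ and $p$.
\end{Lemma}

\begin{proof}
Local sections of $M_i\to M_i/G$ give coordinates $(\xi,g_1)$ on $M_1$ and $(\eta,g_2)$ on $M_2$ in which $G$ acts by left translation. The conditions on the $K_i$ say exactly that
\[
\ann(K_1)=\{(v,g_1\alpha(v))\mid v\in D_1\},\qquad
\ann(K_2)=\{(w,-g_2\beta(w))\mid w\in D_2\}
\]
for some $D_1,D_2,\alpha,\beta$. The projection is $\bfq=(\xi,\eta,g_2^{-1}g_1)$, and it maps these distributions to \eqref{nf}. Conversely, given \eqref{nf}, the same formulas define a quotient representation.

Call a vector field \emph{vertical} if it annihilates $\xi$ and $\eta$. In a normal form, write such a field as $Z=f^kE_k$ with the $E_k$ left-invariant. For a section $w$ of $D_2$, put $Y=(0,w,\beta(w)g)$. The bracket $[Y,Z]=Y(f^k)E_k$ is vertical, so it lies in $H_2$ only if it is zero. Hence $Z$ preserves $H_2$ if and only if the $f^k$ are first integrals of $\cV$, that is, functions of $\xi$. So $\lag$ is the algebra of restrictions to $\{\xi=\eta=0\}$ of the vertical symmetries of $H_2$. This description involves only $I$ and $p$.
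\end{proof}

The vertical symmetries are the tangential symmetries of \cite{Va,Ee}.

\begin{Remark}\label{sing}
Lemma~\ref{same} does not use regularity. So \eqref{nf} holds wherever the Vessiot group is defined, and the assumption of Section~\ref{NF} costs no generality in Theorem~\ref{PDEthm}. Some such assumption is needed for the group to exist. On $\Real^7$, the distributions
\[
H_i=\spn\{\partial_{q_i},\ \partial_{x_i}+q_i\partial_{p_i}+p_iz\,\partial_z\},\qquad i=1,2\quad\text{(no sum)},
\]
define a Darboux integrable hyperbolic system with $\xi=(x_1,p_1,q_1)$ and $\eta=(x_2,p_2,q_2)$. A vertical symmetry $f\partial_z$ of $H_2$ commutes with both generators of $H_2$, and hence with their iterated bracket $z\partial_z$. It therefore vanishes on $z=0$, and there is no normal form or quotient representation at such points.
\end{Remark}

\section{Solving the Cauchy problem}

\subsection{The Cauchy problem for hyperbolic systems}

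\begin{Theorem}\label{sln}
Let $I$ be a hyperbolic system in the normal form \eqref{nf}, and let $\gamma(t)=(\xi(t),\eta(t),g(t))$ be a non-characteristic integral curve. Let $\lambda$ solve $\lambda^{-1}\dot\lambda=\alpha(\dot\xi)$ with $\lambda(t_0)=e$. Then, for $t_1,t_2$ near $t_0$, formula \eqref{main} solves the Cauchy problem for $\gamma$.
\end{Theorem}

\begin{proof}
By \eqref{nf}, the hypothesis on $\gamma$ means that $\dot\xi\in D_1$ and $\dot\eta\in D_2$ are non-zero and that $\dot g=g\,\alpha(\dot\xi)+\beta(\dot\eta)\,g$. Hence $\mu=g\lambda^{-1}$ satisfies $\dot\mu=\beta(\dot\eta)\mu$. The $G$-component of $s$ is $h=\mu(t_2)\lambda(t_1)$, so
\[
\partial_{t_1}s=\big(\dot\xi(t_1),\,0,\,h\,\alpha(\dot\xi(t_1))\big)\in H_1,\qquad
\partial_{t_2}s=\big(0,\,\dot\eta(t_2),\,\beta(\dot\eta(t_2))\,h\big)\in H_2.
\]
These vectors are independent, so $s$ is an immersed integral surface. Clearly $s(t,t)=\gamma(t)$.
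\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{PDEthm}}]
By repeated use of Lemma~\ref{prol}, it is enough to solve the Cauchy problem for the prolongation which is Darboux integrable. By Section~\ref{vessiot}, that system has the normal form \eqref{nf} with $G$ its Vessiot group. Theorem~\ref{sln} gives the solution in terms of one equation of fundamental Lie type for $G$. Lemma~\ref{lie}$(i)$ gives the statement about quadratures.
\end{proof}

The function $g$ plays the part of the map $\bfq$ in \cite{AF}, and it is computed once for all Cauchy data. By Theorem~\ref{normal} and Lemma~\ref{lie}, this computation also requires only equations of fundamental Lie type for $G$. In the regular solvable case, the whole passage from the intermediate integrals to the solution is thus carried out by quadratures.

\begin{Remark}\label{global}
If $I$ has a global quotient representation, the formula holds over the whole interval $J$ on which $\gamma$ is defined. Choose any smooth lift $(\sigma_1,\sigma_2)$ of $\gamma$ to the principal bundle $M_1\times M_2\to M$. Since $\bfq_*$ maps $\ann(K_1)\oplus\ann(K_2)$ isomorphically onto $\ann(I)$, there is a unique $a(t)\in\lag$ such that $\dot\sigma_i+a\cdot\sigma_i\in\ann(K_i)$ for $i=1,2$. Let $\lambda$ solve \eqref{LT}. Then $\lambda\sigma_i$ is tangent to $\ann(K_i)$, and its velocity projects to $v_i\neq0$. Hence
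\[
s(t_1,t_2)=\bfq\big(\lambda(t_1)\sigma_1(t_1),\,\lambda(t_2)\sigma_2(t_2)\big)
=\bfq\big(\lambda(t_2)^{-1}\lambda(t_1)\sigma_1(t_1),\,\sigma_2(t_2)\big)
\]
is a solution on $J\times J$. This is the form of the solution given in \cite[Theorem~5.3]{AF}.
\end{Remark}

\subsection{The Cauchy problem for decomposable systems}\label{decomp}

Suppose now that $I=\spn\{\theta^i\}$ has local coframes $\theta^i,\hat\sigma^a,\check\sigma^b$ in which each $d\theta^i$ is congruent modulo $I$ either to a $2$-form in the $\hat\sigma^a$ alone or to a $2$-form in the $\check\sigma^b$ alone. This includes the decomposable systems of \cite[Section~5.2]{AF}. Put $\hV=\spn\{\theta^i,\hat\sigma^a\}$ and $\cV=\spn\{\theta^i,\check\sigma^b\}$, and define Darboux integrability as before. Then \eqref{split} holds, and Section~\ref{vessiot} applies unchanged.

We call an integral manifold $\gamma:S\to M$ \emph{non-characteristic of type $(k_1,k_2)$} if the projections of its tangent spaces to $H_1$ and $H_2$ have constant dimensions $k_1$ and $k_2$, with $k_1+k_2=\dim S+1$. For curves this is the earlier definition. The general condition is not written out in \cite{AF}. Ours is the infinitesimal form of the property of the data which is stated there as Lemma~5.7.

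\begin{Theorem}
Let $I$ be as above, Darboux integrable and in the normal form \eqref{nf}. Then non-characteristic data of type $(k_1,k_2)$ lie locally in an integral manifold of dimension $k_1+k_2$. It is found by integrating equations of fundamental Lie type for $G$, and by quadratures if $G$ is simply connected and solvable.
\end{Theorem}

\begin{proof}
Write $\gamma=(\xi_0,\eta_0,g_0)$. By \eqref{nf}, the maps $\xi_0$ and $\eta_0$ have constant ranks $k_1$ and $k_2$. Locally they are therefore submersions with connected fibres onto submanifolds $S_1$ and $S_2$ tangent to $D_1$ and $D_2$. Also $dg_0=g_0\,\xi_0^*\alpha+(\eta_0^*\beta)\,g_0$.

We claim that $\alpha$ satisfies the Maurer--Cartan equation on $S_1$. Let $v,v'$ be vector fields on $S_1$, and let $X,X'$ be their lifts to $H_1$ along $\xi^{-1}(S_1)$. Then $[X,X']$ differs from the lift of $[v,v']$ by the vertical vector
\[
\big(0,\ 0,\ g\,(d\alpha(v,v')+[\alpha(v),\alpha(v')])\big).
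\]
At a point of $\gamma(S)$, the vectors $X,X'$ are the $H_1$-components of vectors $T,T'$ tangent to $\gamma$. Each $d\theta^i(X,X')$ is either zero or equal to $d\theta^i(T,T')$, which is also zero. So $[X,X']\in\ann(I)$ at that point. Since $\ann(I)$ contains no non-zero vertical vector, the claim follows.

Lemma~\ref{lie} now gives $\lambda:S_1\to G$ with $\lambda^{-1}d\lambda=\alpha$. The map $\mu=g_0\,(\lambda\circ\xi_0)^{-1}$ satisfies $d\mu=(\eta_0^*\beta)\mu$. It is thus constant on the fibres of $\eta_0$, and descends to a map on $S_2$ with $d\mu=\beta\mu$. As in Theorem~\ref{sln}, $s(\xi,\eta)=(\xi,\eta,\mu(\eta)\lambda(\xi))$ is an integral immersion of $S_1\times S_2$, and $s\circ(\xi_0,\eta_0)=\gamma$.
\end{proof}

\section{An example}

\begin{Example}
We apply \eqref{main} to the equation of \cite[Example~6.1]{AF},
\[
u_{xy}=\frac{u_xu_y}{u-x},\qquad u\ne x,\quad u_y\ne0.
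\]
Label the characteristic distributions as $H_1=\spn\{D_x,\partial_{u_{xx}}\}$ and $H_2=\spn\{D_y,\partial_{u_{yy}}\}$, where $D_x$ and $D_y$ are the truncated total derivatives. With $\kappa=u_x/(x-u)$ and $\rho=u_{yy}/u_y$, the intermediate integrals are $\xi=(x,\kappa,D_x\kappa)$ and $\eta=(y,\rho)$. The function
\[
g=\begin{pmatrix}-1/u_y&(u-x)/u_y\\0&1\end{pmatrix}
\quad\text{satisfies}\quad
D_xg=g\begin{pmatrix}\kappa&1\\0&0\end{pmatrix},\quad
D_yg=\begin{pmatrix}-\rho&1\\0&0\end{pmatrix}g.
\]
This is the normal form \eqref{nf}, with $G$ the affine group of the line.

Prescribe $u(t,t)=f(t)$ and $u_x(t,t)=h(t)$, so that $\kappa(t)=h(t)/(t-f(t))$ on the initial curve. Two quadratures give
\[
\lambda(y)^{-1}\lambda(x)=\begin{pmatrix}e^{\int_y^x\kappa}&\int_y^xe^{\int_y^\tau\kappa}\,d\tau\\0&1\end{pmatrix}.
\]
Since $x-u=g_{12}/g_{11}$, formula \eqref{main} yields
\[
u(x,y)=x+\big(f(y)-y\big)e^{\int_x^y\kappa}+\int_x^ye^{\int_x^\tau\kappa}\,d\tau,
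\]
in agreement with the solution found in \cite{AF}.
\end{Example}

\appendix

\section{The classical method}

The classical method \cite{BGH} restricts $I$ to the set on which $\xi=\xi(t_1)$ and $\eta=\eta(t_2)$, and integrates the resulting Frobenius system. In the normal form, that system is
\[
dg=g\,\alpha(\dot\xi(t_1))\,dt_1+\beta(\dot\eta(t_2))\,g\,dt_2.
\]
It is integrable because left and right translations commute, and its leaves are $g=\mu(t_2)\,c\,\lambda(t_1)$ with $c\in G$ constant. Formula \eqref{main} is the leaf $c=e$. Only one equation has to be integrated because the initial curve already supplies the product $\mu(t)\lambda(t)$.

\end{document}
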